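\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\setlist[enumerate]{itemsep=\smallskipamount,parsep=0pt,label={\rm \roman*)}}
\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Union-Bound Proof of the Black-Box Barrier for\\ All-Edge Triangle Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a relation $R\subseteq\Z^3$, an $R$-triangle in an edge-weighted graph is a triangle whose triple of weights lies in $R$. Vassilevska Williams and Williams showed how to turn an $O(n^{3-\eps})$-time detector for $R$-triangles into an $O(n^{3-\eps/3})$-time algorithm that finds all edges lying in one. Sheffield, Vassilevska Williams, and Xi recently proved that no black-box reduction has a better exponent, even with an oracle that counts $R$-triangles. Their proof reduces from exact recovery of a hidden hypergraph and then analyzes conditional entropies under a strengthened oracle.

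We prove their theorem by a single union bound, which the binomial theorem evaluates. The proof covers randomized adaptive reductions that query arbitrary weighted graphs, and it covers the generalization to hypergraphs of every uniformity. It also shows that a reduction with too small an exponent succeeds with probability only $2^{-\Omega(n^2)}$.
\end{abstract}

\section{Introduction}

Many equivalences in fine-grained complexity, including the one between All-Pairs Shortest Paths and Negative Triangle, come from one reduction of Vassilevska Williams and Williams~\cite{VW10}. Fix $R\subseteq\Z^3$, and consider a tripartite graph with parts $I,J,K$ and integer edge weights $w$. A triangle $(i,j,k)\in I\times J\times K$ is an \defn{$R$-triangle} if $(w(i,j),w(j,k),w(i,k))\in R$. We consider three problems.
\begin{enumerate}
\item \textbf{$R$-Triangle}: decide whether there is an $R$-triangle.
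\item \textbf{$R$-Triangle Counting}: output the number of $R$-triangles.
\item \textbf{All-Edge $R$-Triangle}: output the set of edges that lie in $R$-triangles.
\end{enumerate}

Given an $O(n^{3-\eps})$-time algorithm for the first problem, the reduction solves the third in time $O(n^{3-\eps/3})$. It uses nothing about $R$. Sheffield, Vassilevska Williams, and Xi~\cite{SVX26} formalized this property as follows.

\begin{definition}[\cite{SVX26}]\label{def:bb}
An \defn{$(n^{c},n^{d})$-black-box reduction} from one of these problems to another is a single algorithm which, for every $R$, solves the former given an oracle for the latter. On $n$-vertex inputs it must run in time $\widetilde O(n^d)$, and the vertex counts $q_1,q_2,\dots$ of the graphs it queries must satisfy $\sum_t q_t^{\,c}\le n^d$.
\end{definition}

The main theorem of~\cite{SVX26} says that such reductions cannot avoid the loss from $\eps$ to $\eps/3$. Informally, the output has about $n^2$ bits, and a cheap reduction cannot learn that many. However, a cheap reduction can still make far more than $n^2$ small queries, so it has more possible transcripts than there are outputs. This is the obstacle that the entropy argument of~\cite{SVX26} overcomes.

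\begin{center}
\emph{Question: Can the barrier nevertheless be proved by a union bound over transcripts?}
\end{center}

We show that it can. Sections~\ref{sec:fg} and~\ref{sec:hyper} state the results, and Section~\ref{sec:overview} explains the idea and compares it with earlier work.

\section{Main result for fine-grained complexity}\label{sec:fg}

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $\delta>\eps/3$. There is no $(n^{3-\eps},n^{3-\delta})$-black-box reduction from All-Edge $R$-Triangle to $R$-Triangle, or to $R$-Triangle Counting.

In fact, for any randomized algorithm within these time and query budgets, and every $n$, there are a relation $R$ and a graph with $n$ vertices per part on which the algorithm is correct with probability at most $2^{-(1-o(1))n^2}$.
\end{theorem}

The first paragraph is \cite[Theorem~1]{SVX26}. Queries may be adaptive, and they need not be subgraphs of the input: they may rearrange weights, repeat them, or introduce new ones.

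\section{Main result for hypergraph query complexity}\label{sec:hyper}

The barrier is proved in~\cite{SVX26} for every uniformity, in the following model. There is an unknown $r$-partite, $r$-uniform hypergraph with edge set $E\subseteq X_1\times\dots\times X_r$, where each part has $n$ vertices. A query names a vertex set $Q$ and a set $U$ of candidate hyperedges inside $Q$, and it costs $|Q|^c$. A \defn{counting oracle} returns $|E\cap U|$, and a \defn{detection oracle} says whether this number is positive. The \defn{all-$s$ containment problem} asks for all sets of $s$ vertices that lie in a common hyperedge.

\begin{theorem}\label{thm:hyper}
Fix integers $1\le s<r$ and a real $0\le c\le r$. An algorithm that solves all-$s$ containment with probability at least $2/3$ using a counting oracle has worst-case total cost
\[
\Omega\bigl(n^{s+c(r-s)/r}/\log n\bigr).
\]
With a detection oracle, the cost is $\Omega(n^{s+c(r-s)/r})$.
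\end{theorem}

This recovers \cite[Theorem~8(ii)]{SVX26}, which is stated up to polylogarithmic factors. We do not treat the separate results of that paper on all-edge counting, listing, and rotated matrix products.

\section{Technical overview}\label{sec:overview}

\subsection{Proof ideas}

\textbf{The earlier proof.} The argument of \cite[Lemmas~3 and~4]{SVX26} has three stages. First, parallel binary search, random partitioning, and a Chernoff bound turn an all-edge algorithm into one that recovers a whole sparse random hypergraph. Second, the oracle is strengthened to disclose every triple whose conditional probability of being a hyperedge passes a threshold, and the entropy of these disclosures is bounded. Third, the conditional entropy of each answer is bounded in terms of the query size, and the chain rule combines the bounds.

\medskip\noindent
\textbf{The new proof.} We replace all three stages by one sum. Each pair $(i,j)$ tosses a fair coin, and on heads it gets one $R$-triangle $(i,j,k)$ with $k$ random. The reduction has to output the $n^2$ coins. We describe a run by the answers to its large queries, which are few, and by the positions at which its small queries meet new $R$-triangles. A description with $h$ positions determines the output and $h$ of the random vertices $k$. The probability that it occurs and the output is right is therefore at most $2^{-n^2}n^{-h}$. The factor $n^{-h}$ offsets the number of ways to choose the positions. We never need the distribution of the instance conditioned on earlier answers.

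\subsection{Structure of the paper}

Section~\ref{sec:prelim} defines the random instance and the queries. Section~\ref{sec:proof} proves the only lemma and obtains both theorems by choosing its parameters. These two sections use no outside results.

\subsection{Background and related work}

The proof in~\cite{SVX26} is the only earlier proof of the barrier that we know. We keep several of its ideas: using distinct weights so that $R$ encodes a sparse random hypergraph, separating queries at size $n^{1/3}$, and using only that a $q$-vertex query involves at most $q^3$ triples and has an $O(\log n)$-bit answer.

Our distribution is the one used by Klauck, \v{S}palek, and de Wolf~\cite{KSW04} in their classical strong direct product theorem for OR. That theorem is essentially the case of Lemma~\ref{lem:main} in which each test reads one cell. They prove it by passing to non-adaptive algorithms with a Chernoff bound. Counting answer sequences is a standard way to bound success probability in group testing~\cite{BJA13}, and Tan and Scarlett~\cite{TS20} refine it by counting sequences with few positive answers. Recording where an algorithm's queries succeed and then replaying the algorithm is a device from compression arguments in cryptography~\cite{GT00,DGK17}; our answers to large queries play the role of the advice string there. Our contribution is to combine these ingredients into a direct proof of the barrier.

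\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$. We will use the inequality
\begin{equation}\label{eq:min}
\min(1,x)\le x^{\theta}\qquad\text{for } x\ge 0 \text{ and } 0\le\theta\le1,
\end{equation}
with the convention $0^0=1$.

\medskip\noindent
\textbf{The instance.} Consider a table $[N]\times[m]$ with $N$ rows and $m$ columns. Choose a subset $Y\subseteq[N]$ and columns $k_1,\dots,k_N\in[m]$, all uniformly and independently. The \defn{hidden set} of cells is
\[
E=\{(i,k_i): i\in Y\}.
\]
Thus $Y$ is the set of rows that meet $E$. For any fixed $y\subseteq[N]$ and any fixed set $F$ of cells,
\begin{equation}\label{eq:fixed}
\Pr[\,Y=y\text{ and }F\subseteq E\,]\le 2^{-N}m^{-|F|}.
\end{equation}
Indeed, the event is impossible if $F$ has two cells in one row, and otherwise it prescribes $Y$ and $|F|$ of the $k_i$.

\begin{definition}
A \defn{test} with $A$ possible answers consists of a set $S$ of cells and a function $f$ from subsets of $S$ to $\{0,\dots,A-1\}$. Its answer is $f(E\cap S)$, and its \defn{load} is $\min(1,|S|/m)$.
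\end{definition}

\section{Lower bounds for all-\texorpdfstring{$s$}{s} containment}\label{sec:proof}

\begin{lemma}\label{lem:main}
Let $A$ and $L$ be positive integers. Suppose a randomized algorithm accesses $E$ through adaptively chosen tests with $A$ possible answers, whose total load is always at most $L$. Then it outputs $Y$ with probability at most $2^{-N}(eA)^L$.
\end{lemma}

\begin{proof}
By averaging, we may fix the algorithm's coins. Call a test \emph{large} if $|S|>m$, and \emph{small} otherwise. A run makes at most $L$ large tests, and its small tests cover at most $mL$ cells. List these cells without repetition, in order of first appearance in a small test, breaking ties lexicographically. The \defn{record} of the run is the pair $(a,P)$, where
\begin{itemize}
\item $a\in\{0,\dots,A-1\}^L$ is the sequence of answers to the large tests, padded with zeros, and
\item $P\subseteq[mL]$ is the set of positions in the list that hold cells of $E$.
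\end{itemize}

From the record we can replay the run without knowing $E$. The answers so far determine the next test $(S,f)$. If it is large, its answer is the next entry of $a$. If it is small, we append its new cells to the list, read off $E\cap S$ from $P$, and apply $f$.

Hence each record that occurs determines the output $y$, as well as the set $F$ of the $|P|$ cells listed at positions in $P$. If the run has this record and is correct, then $Y=y$ and $F\subseteq E$. Summing~\eqref{eq:fixed} over records gives
\[
\Pr[\text{correct}]\;\le\; A^L\sum_{P\subseteq[mL]}2^{-N}m^{-|P|}
\;=\;2^{-N}A^L\Bigl(1+\frac1m\Bigr)^{mL}\;\le\;2^{-N}(eA)^L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Index the rows by $X_1\times\dots\times X_s$ and the columns by $X_{s+1}\times\dots\times X_r$, so that $N=n^s$ and $m=n^{r-s}$. Take the hidden set as the edge set. A correct answer to all-$s$ containment then gives $Y$.

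A query $(Q,U)$ is a test with $|S|\le|Q|^r$, where $A=n^r+1$ for counting and $A=2$ for detection. By~\eqref{eq:min} with $\theta=c/r$, its load is at most $|Q|^c/m^{c/r}$. So Lemma~\ref{lem:main} applies to an algorithm of cost $T$ with $L=\lceil T/m^{c/r}\rceil$. Success probability $2/3$ forces $L\ge (N-1)/\log_2(eA)$, and therefore $T=\Omega(Nm^{c/r}/\log A)$.
\end{proof}

\subsection{Interpretation for black-box reductions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be an algorithm within the stated budgets. Run it on the complete tripartite graph with $n$ vertices per part and fixed distinct edge weights $1,\dots,3n^2$. Index the rows of the table by $I\times J$ and the columns by $K$, so that $N=n^2$ and $m=n$. Since the weights are distinct, we may identify the cell $((i,j),k)$ with the triple $(w(i,j),w(j,k),w(i,k))$. Let $R$ be the hidden set $E$. The edges of $I\times J$ that lie in $R$-triangles are exactly those in $Y$.

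Consider a query to any weighted graph on $q$ vertices. Let $S$ be the set of cells that occur as the weight triple of an ordered triangle in that graph. Then $|S|\le q^3$, and the answer of either oracle is a function of $E\cap S$ with values in $\{0,\dots,q^3\}$. Since $M$ must write the query down, $q\le n^3$ for large $n$. So the query is a test with $A=n^9+1$.

Put $c=\max(0,3-\eps)$. The query sizes satisfy $\sum_t q_t^{\,c}=\widetilde O(n^{3-\delta})$. For $\eps\le3$ this follows from the query budget, and for $\eps>3$ it follows from the time budget, as each query takes a step. By~\eqref{eq:min} with $\theta=c/3$, the total load is at most
\[
\sum_t\min\Bigl(1,\frac{q_t^3}{n}\Bigr)\;\le\; n^{-c/3}\sum_t q_t^{\,c}\;=\;\widetilde O\bigl(n^{2-(\delta-\eps/3)}\bigr).
\]
As $\delta>\eps/3$, Lemma~\ref{lem:main} applies with $L=o(n^2/\log n)$. Thus $M$ is correct with probability at most $2^{-n^2}(eA)^L=2^{-(1-o(1))n^2}$ over its coins and the choice of $R$. By averaging, the same bound holds for some fixed $R$.
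\end{proof}

\end{document}
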